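\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bo}{\mathbin{\square}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Squeezing constants of symmetric domains]
{A short computation of the squeezing constant of a bounded symmetric domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chu, Kim and Kim that a bounded
symmetric domain in a Banach space is {\it holomorphic homogeneous regular}
(HHR) exactly when its rank $r$ is finite, its squeezing constant being
$1/\sqrt r$. One inequality comes from Cauchy's estimate and the parallelogram
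law, the other from a single substitution in the Jordan identity. The
computation is the same for all domains, whether reducible, exceptional or
infinite dimensional. We also give direct proofs that HHR domains are domains
of holomorphy and that uniformly elliptic domains in Hilbert spaces are HHR.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic homogeneous regular domains originate in the work of Liu, Sun and
Yau \cite{lsy} and of Yeung \cite{yeung} on invariant metrics. They are the
domains on which the squeezing function of Deng, Guan and Zhang \cite{deng}
stays away from zero. On a bounded symmetric domain this function is constant.
Its value was found by Alexander \cite{a} for the polydisc and by Kubota
\cite{k1} for the classical Cartan domains. Chu, Kim and Kim \cite{ckk} carried
the theory over to Banach spaces and found the value for every bounded symmetric
domain of finite rank. Their upper bound adapts Alexander's integration of power
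series over a torus, and their lower bound goes through the list of Cartan
factors. In finite dimensions, Bharali, Borah and Gorai \cite{bbg} later gave a
proof free of case distinctions. It uses Hardy spaces and Fatou's theorem, the
polydisc theorem, and the description of the boundary and of the isotropy orbits
of an irreducible domain.

The purpose of this note is to show that the computation, in any dimension,
needs none of these tools.

All Banach spaces below are complex and nonzero. We write $B_V(p,t)$ for the
open ball in $V$ with centre $p$ and radius $t$, and $B_V=B_V(0,1)$. An
{\it embedding} of a bounded domain $D\subset V$ into the ball $B_H$ of a
Hilbert space $H$ is a biholomorphic map of $D$ onto an open subset of $B_H$.
When embeddings exist, the {\it squeezing function} and the {\it squeezing
constant} of $D$ are
\begin{gather*}
\sigma_D(p)=\sup\{\rho>0:\ \rho B_H\subset f(D)
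\text{ for some embedding $f$ with } f(p)=0\},\\
\hat\sigma_D=\inf_{p\in D}\sigma_D(p).
\end{gather*}
The choice of $H$ is immaterial: the derivative of an embedding is a linear
homeomorphism of $V$ onto $H$, and linearly homeomorphic Hilbert spaces are
isometric. Clearly $\sigma_D$ is invariant under biholomorphic maps.

\begin{definition}[\cite{ckk}]
A bounded domain $D$ is {\it holomorphic homogeneous regular} (HHR) if it has an
embedding into a Hilbert ball and $\hat\sigma_D>0$.
\end{definition}

Our main concern is the following result, which is \cite[Theorem 4.5]{ckk}.

\medskip
\noindent{\bf Theorem \ref{bd}.}
{\it A bounded symmetric domain $D$ in a Banach space is HHR precisely when its
rank $r$ is finite, and then $\sigma_D\equiv 1/\sqrt r$.

Such a domain is biholomorphic to a product $D_1\times\cdots\times D_k$ of
irreducible bounded symmetric domains, of finite ranks $p_1,\dots,p_k$, and
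\[
\hat\sigma_{D_j}=1/\sqrt{p_j},\qquad
\hat\sigma_D=\bigl(\hat\sigma_{D_1}^{-2}+\cdots+\hat\sigma_{D_k}^{-2}\bigr)^{-1/2}.
\]
The finite dimensional factors are classical Cartan domains or exceptional
domains. The infinite dimensional ones are Lie balls, for which $p_j=2$, or
type I domains.}
\medskip

The proof has two steps. For the upper bound we replace an embedding by its
derivative at the origin and average over signs (Lemma \ref{signs}). No boundary
values occur, and the same estimate disposes of infinite rank. For the lower
bound we read off an inner product from the triple product
(Proposition \ref{inner}). The classification of symmetric domains is quoted, as
it is in \cite{ckk}, but it now serves only to supply and name the factors
$D_j$. It plays no part in the HHR criterion or in the formula
$\sigma_D\equiv1/\sqrt r$.

The ingredients have a history. Linearising an extremal problem by the Schwarz
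lemma is a classical device, and Dineen and Timoney \cite{dt} have connected
problems of Alexander's kind with the geometry of finite dimensional normed
spaces. Averaging over signs is the usual way to find the Banach--Mazur distance
between $\ell^\infty_n$ and $\ell^2_n$. The symmetry in Lemma \ref{sym}, which
we prove in a few lines, is due to Friedman and Russo \cite[Lemma 2.2]{fr}. We
claim no novelty for the inner product it defines, which in finite dimensions is
the familiar invariant one giving length $1$ to minimal tripotents
(cf.\ \cite{loos,bbg}). What we offer is the observation that these simple
pieces suffice for the whole theorem.

The two other main results of \cite{ckk} also have short proofs, which are
independent of the above and of each other.

\medskip
\noindent{\bf Theorem \ref{pseudo}.}
{\it Every HHR domain is a domain of holomorphy.}

\medskip
\noindent{\bf Theorem \ref{elliptic}.}
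{\it A uniformly elliptic domain $\Omega$ in a Hilbert space, with radii $s<R$,
is HHR. In fact $\hat\sigma_\Omega\geq\frac1{96}\sqrt{s/R}$.}
\medskip

The first proof bypasses the Carath\'eodory distance. The second bypasses the
continuity of $\sigma_\Omega$ and the existence of nearest boundary points. A
reader interested only in Theorem \ref{bd} needs just the estimate
\eqref{cauchy} and Sections \ref{s3} and \ref{s4}.

\section{Holomorphic homogeneous regular domains}

We recall Cauchy's estimate (see \cite{muji}). For Banach spaces $X$ and $Y$,
\begin{equation}\label{cauchy}
\|g'(x)\|\leq 1/t\qquad\text{whenever $g:B_X(x,t)\to B_Y$ is holomorphic.}
\end{equation}

A domain $D\subset V$ fails to be a {\it domain of holomorphy} when there are a
connected open set $U\not\subset D$ and a nonempty open set $W\subset U\cap D$
such that every holomorphic function $\varphi$ on $D$ agrees on $W$ with a
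holomorphic function $\tilde\varphi$ on $U$.

\begin{theorem}\label{pseudo}
Every HHR domain is a domain of holomorphy.
\end{theorem}

\begin{proof}
Let $D$ be HHR and suppose that $U$ and $W$ as above exist. Let $W_0$ be a
component of $U\cap D$ meeting $W$, so that $\tilde\varphi=\varphi$ on $W_0$.
Since $U$ is connected and $W_0\neq U$, there is a point
$a\in U\cap\partial W_0$. Since $W_0$ is open and closed in $U\cap D$, we have
$a\notin D$. Fix $\delta>0$ with $B_V(a,2\delta)\subset U$ and put
$E=W_0\cap B_V(a,\delta)$.

We use the classical fact that $|\varphi|<1$ implies $|\tilde\varphi|<1$.
Indeed, for $|c|\geq1$ and $\psi=1/(\varphi-c)$, the identity
$\tilde\psi\cdot(\tilde\varphi-c)=1$ holds on $W$ and hence on $U$, so
$\tilde\varphi$ omits $c$. By \eqref{cauchy}, $\tilde\varphi$ is then
$\delta^{-1}$-Lipschitz on $B_V(a,\delta)$. Taking
$\varphi=\langle f(\cdot),h\rangle$ with $\|h\|=1$, we see that every
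holomorphic map $f:D\to B_H$ is $\delta^{-1}$-Lipschitz on $E$.

Choose $0<\rho<\hat\sigma_D$, a point $p\in E$ with $\|p-a\|<\rho\delta$, and an
embedding $f$ with $f(p)=0$ and $\rho B_H\subset f(D)$. Let $z_n\in E$ tend to
$a$. Then $f(z_n)$ is a Cauchy sequence, whose limit $y$ satisfies
$\|y\|\leq\|a-p\|/\delta<\rho$. Hence $y\in f(D)$ and
$a=\lim z_n=f^{-1}(y)\in D$, a contradiction.
\end{proof}

\section{Bounded symmetric domains}\label{s3}

We first collect the background needed to state and prove Theorem \ref{bd}. A
general reference is \cite{book}.

A {\it JB*-triple} is a Banach space $V$ with a continuous product $\{x,y,z\}$,
symmetric and bilinear in $x,z$ and conjugate linear in $y$, which satisfies the
{\it Jordan identity}
\begin{equation}\label{jordan}
\{u,v,\{x,y,z\}\}=\{\{u,v,x\},y,z\}-\{x,\{v,u,y\},z\}+\{x,y,\{u,v,z\}\},
\end{equation}
and for which, writing $a\bo b=\{a,b,\cdot\}$, each operator $a\bo a$ is
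hermitian with non-negative spectrum and norm $\|a\|^2$. By Kaup's Riemann
mapping theorem \cite{kaup}, a bounded symmetric domain $D$ is biholomorphic to
the ball $B_V$ of a JB*-triple $V$, unique up to isomorphism, and the
biholomorphic self-maps of $B_V$ act transitively. The {\it rank} of $D$, or of
$V$, is
\[
r(V)=\sup_{a\in V}\dim V(a),
\]
where $V(a)$ is the closed subtriple generated by $a$.

An element $e$ is a {\it tripotent} if $\{e,e,e\}=e$, and a {\it minimal} one if
moreover $\{e,V,e\}=\C e\neq\{0\}$. Elements $a,b$ are {\it orthogonal} if
$a\bo b=b\bo a=0$. We use the two basic spectral theorems.

\begin{itemize}
\item[(J1)] For $a\neq0$, the triple $V(a)$ is isometrically isomorphic to
$C_0(S)$ with the product $f\bar gh$, for some locally compact Hausdorff space
$S$ \cite[Corollary 1.15]{kaup}.
\item[(J2)] If $r(V)=r<\infty$, every nonzero $z\in V$ can be written as
$z=\alpha_1e_1+\cdots+\alpha_me_m$ with $m\leq r$, mutually orthogonal minimal
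tripotents $e_j$, and $\|z\|=\alpha_1\geq\cdots\geq\alpha_m\geq0$
(see \cite[Remark 4.6]{bc}, \cite[Section 4]{cr}, or Remark \ref{spec} below).
\end{itemize}
The descriptive clauses of Theorem \ref{bd} refer to the known classification
(\cite{kaupc}; see \cite[Section 4]{cr} for a summary).
\begin{itemize}
\item[(J3)] A JB*-triple of finite rank is a finite $\ell^\infty$-sum of Cartan
factors of finite rank, whose balls are irreducible. In finite dimensions these
balls are the classical Cartan domains and the two exceptional domains. In
infinite dimensions they are the Lie balls, of rank $2$, and the type I domains,
that is, the balls of the operator spaces $L(\C^\ell,K)$ with $K$ a Hilbert
space, of rank $\ell$.
\end{itemize}

Each minimal tripotent $e$ determines a conjugate linear functional $\psi_e$ on
$V$ by
\[
\{e,y,e\}=\psi_e(y)\,e\qquad(y\in V).
\]

\begin{lemma}\label{sym}
For minimal tripotents $e$ and $f$, we have $\psi_e(f)=\overline{\psi_f(e)}$.
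\end{lemma}

\begin{proof}
Let $\lambda=\psi_e(f)$ and $\mu=\psi_f(e)$. With $u=x=z=e$ and $v=y=f$, the
identity \eqref{jordan} reduces to
\[
\{\{e,f,e\},f,e\}=\{e,\{f,e,f\},e\},
\]
that is, $\lambda^2=\lambda\bar\mu$. Exchanging $e$ with $f$ and conjugating
gives $\bar\mu^2=\lambda\bar\mu$. Hence $(\lambda-\bar\mu)^2=0$.
\end{proof}

\begin{proposition}\label{inner}
A JB*-triple $V$ of finite rank $r$ has a Hilbert space norm $\|\cdot\|_2$ with
\[
\|z\|\leq\|z\|_2\leq\sqrt r\,\|z\|\qquad(z\in V).
\]
\end{proposition}

\begin{proof}
By (J2), the minimal tripotents span $V$. Given any finite linear combinations
$x=\sum_j\alpha_je_j$ and $y=\sum_k\beta_kf_k$ of minimal tripotents, use
Lemma \ref{sym} to define
\[
\langle x,y\rangle:=\sum_j\alpha_j\psi_{e_j}(y)
=\sum_{j,k}\alpha_j\bar\beta_k\,\psi_{e_j}(f_k)
=\overline{\sum_k\beta_k\psi_{f_k}(x)}.
\]
The first sum does not depend on the expansion of $y$, and the last does not
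depend on that of $x$. So $\langle\cdot,\cdot\rangle$ is a well-defined
hermitian form. If the $e_j$ are mutually orthogonal, then
$\psi_{e_j}(e_k)=\delta_{jk}$. For $z$ as in (J2) we therefore have
\[
\|z\|_2^2:=\langle z,z\rangle=\alpha_1^2+\cdots+\alpha_m^2,
\]
which lies between $\|z\|^2$ and $r\|z\|^2$. In particular the form is positive
definite and its norm is complete.
\end{proof}

\begin{remark}\label{spec}
No classification is concealed in (J2), which follows from (J1) and the Peirce
calculus. By (J1), $z$ lies in the span of mutually orthogonal nonzero
tripotents $e_1,\dots,e_m$. The span of any such family is $V(\sum_j je_j)$, so
$m\leq r$ and, by (J1) again, $\|\sum_j\alpha_je_j\|=\max_j|\alpha_j|$. Choose
the family with $m$ as large as possible. The Peirce space $A=\{e_j,V,e_j\}$ is
a JB*-algebra with unit $e_j$, orthogonal to the other $e_k$. If $A\neq\C e_j$,
it has a positive invertible element $h\notin\C e_j$. Then $V(h)$ is a
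commutative C*-algebra with unit $e_j$, of dimension between $2$ and $r$. Thus
$e_j$ splits into two orthogonal nonzero tripotents in $A$, contrary to the
choice of $m$. So every $e_j$ is minimal, and it remains to absorb the phases of
the coefficients into the $e_j$ and reorder.
\end{remark}

\section{Squeezing functions of bounded symmetric domains}\label{s4}

The upper bound is a statement about arbitrary Banach spaces.

\begin{lemma}\label{signs}
Let $x_1,\dots,x_n$ be unit vectors in a Banach space $V$ such that
$\|\pm x_1\pm\cdots\pm x_n\|\leq1$ for all choices of signs. If $f:B_V\to B_H$
is an embedding with $f(0)=0$ and $\rho B_H\subset f(B_V)$, where $\rho>0$, then
$n\rho^2\leq1$.
\end{lemma}

\begin{proof}
Let $T=f'(0)$. Applying \eqref{cauchy} to $f$ and to $f^{-1}:\rho B_H\to B_V$,
we get $\|T\|\leq1$ and $\|T^{-1}\|\leq1/\rho$. By the parallelogram law in $H$,
\[
n\rho^2\leq\sum_{j=1}^n\|Tx_j\|^2
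=2^{-n}\sum_{\varepsilon\in\{\pm1\}^n}
\Bigl\|T\sum_{j=1}^n\varepsilon_jx_j\Bigr\|^2\leq1.\qedhere
\]
\end{proof}

\begin{theorem}\label{bd}
A bounded symmetric domain $D$ in a Banach space is HHR precisely when its
rank $r$ is finite, and then $\sigma_D\equiv 1/\sqrt r$.

Such a domain is biholomorphic to a product $D_1\times\cdots\times D_k$ of
irreducible bounded symmetric domains, of finite ranks $p_1,\dots,p_k$, and
\begin{equation}\label{product}
\hat\sigma_{D_j}=1/\sqrt{p_j},\qquad
\hat\sigma_D=\bigl(\hat\sigma_{D_1}^{-2}+\cdots+\hat\sigma_{D_k}^{-2}\bigr)^{-1/2}.
\end{equation}
The finite dimensional factors are classical Cartan domains or exceptional
domains. The infinite dimensional ones are Lie balls, for which $p_j=2$, or
type I domains.
\end{theorem}

\begin{proof}
We may take $D=B_V$ for a JB*-triple $V$. By homogeneity, $\sigma_D$ is constant
whenever it is defined.

Suppose that $D$ embeds into a Hilbert ball, and let $n\leq r$ be a positive
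integer. Some $V(a)\cong C_0(S)$ has dimension at least $n$, so $S$ has at least
$n$ points and carries $n$ continuous functions of norm $1$ with disjoint
compact supports. Applied to these, Lemma \ref{signs} gives
$\sigma_D(0)\leq1/\sqrt n$. Hence $D$ is not HHR if $r=\infty$, and
$\sigma_D\leq1/\sqrt r$ if $r<\infty$.

Conversely, let $r<\infty$ and let $H=(V,\|\cdot\|_2)$ be given by
Proposition \ref{inner}. Then $B_H\subset D\subset\sqrt r\,B_H$, and the
embedding $z\mapsto z/\sqrt r$ shows that $\sigma_D(0)\geq1/\sqrt r$. This
proves the first assertion.

The decomposition and the names of the factors are (J3), with $D_j=B_{V_j}$ and
$V=V_1\oplus\cdots\oplus V_k$. The first assertion applies to each $D_j$, so
\eqref{product} just says that $r$ equals $p:=p_1+\cdots+p_k$. Now $r\leq p$
because $V(a)\subset\bigoplus_jV_j(a_j)$ for $a=(a_1,\dots,a_k)$. Also $r\geq p$
because, by (J1), $V$ contains the triple
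$\bigoplus_j\C^{p_j}=\C^p$ with coordinatewise product, which is generated by
the single element $(1,2,\dots,p)$.
\end{proof}

\section{Uniformly elliptic domains}

The following notion was introduced in \cite{ckk}.

\begin{definition}
A bounded convex domain $\Omega\subset V$ is {\it uniformly elliptic}, with
radii $0<s<R$, if each $q\in\partial\Omega$ determines unique points $q',q''$,
collinear with $q$, such that
\[
B_V(q',s)\subset\Omega\subset B_V(q'',R),\qquad\|q-q'\|=s,\quad\|q-q''\|=R.
\]
\end{definition}

As in \cite{ckk}, we embed $\Omega$ by a non-isotropic dilation followed by a
Cayley transform. The simplification is that we base this map at a boundary
point which is only roughly nearest, and treat all points of $\Omega$ at once.

\begin{theorem}\label{elliptic}
A uniformly elliptic domain $\Omega$ in a Hilbert space $H$, with radii $s<R$,
is HHR. In fact $\hat\sigma_\Omega\geq\frac1{96}\sqrt{s/R}$.
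\end{theorem}

\begin{proof}
Rescale so that $R=1$. Let $p\in\Omega$ have distance $d$ from
$\partial\Omega$. Then $B_H(p,d)\subset\Omega$ and $d\leq1$. Choose
$q\in\partial\Omega$ with $\|p-q\|<2d$ and translate so that $q=0$. Then $e=q''$
is a unit vector. The inclusion of balls gives $\|e-q'\|\leq1-s$, and with
$\|q'\|=s$ this forces $q'=se$. Writing $z_1=\langle z,e\rangle$ and
$z^\perp=z-z_1e$, we thus have
\begin{equation}\label{balls}
\{z:\|z\|^2<2s\re z_1\}\subset\Omega\subset\{z:\|z\|^2<2\re z_1\}.
\end{equation}
In particular $\re z_1>0$ on $B_H(p,d)$, whence $d\leq\re p_1\leq\|p\|<2d$. The
mutually inverse maps
\begin{align*}
F(z)&=\frac{(z_1-p_1)e+\sqrt d\,(z^\perp-p^\perp)}{z_1+\bar p_1},\\
G(w)&=p+\frac{2\re p_1}{1-w_1}\Bigl(w_1e+\frac{w^\perp}{\sqrt d}\Bigr)
\end{align*}
identify $\{\re z_1>0\}$ biholomorphically with $\{|w_1|<1\}$, and $F(p)=0$.

Let $z\in\Omega$ and $x=\re z_1$. The number $|z_1+\bar p_1|$ exceeds
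$|z_1-p_1|$ and is at least $x+d$, while
$\sqrt d\,\|z^\perp\|\leq\sqrt{2dx}\leq x+d$ and $\sqrt d\,\|p^\perp\|<2d$.
Hence $\|F(z)\|<1+1+2=4$.

Next let $\eta=\sqrt s/3$, $\|w\|<\eta/8$ and $z=G(w)$. Since
$|2\re p_1/(1-w_1)|<8d$, we have
\[
|z_1-p_1|<\eta d,\qquad\|z-p\|<\eta\sqrt d.
\]
If $\eta\leq\sqrt d$, then $z\in B_H(p,d)\subset\Omega$. If $\eta>\sqrt d$, then
$\|z\|<2d+\eta\sqrt d<3\eta\sqrt d=\sqrt{sd}$ and $\re z_1>d/2$, so again
$z\in\Omega$, by \eqref{balls}. Therefore
$(\eta/8)B_H\subset F(\Omega)\subset4B_H$, and the embedding $F/4$ gives
$\sigma_\Omega(p)\geq\eta/32=\sqrt s/96$.
\end{proof}

\end{document}
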